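\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hg}{\hat g}
\newcommand{\hH}{\widehat H}
\newcommand{\hm}{\hat\mu}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bn}{\overline\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On the dynamical stability of generalized Ricci solitons}
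\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the Raffero--Vezzoni stability theorem for the generalized Ricci flow to $C^0$-small perturbations of compact steady solitons, and we remove the diffeomorphisms from its conclusion in the Ricci-flat case. We then determine exactly which compact Bismut-flat or homogeneous solitons are dynamically stable, and we exhibit stable solitons on $S^2\times S^3$.
\end{abstract}
\maketitle

\section{Introduction}
Let $M^n$ be a compact connected oriented manifold. Riemannian metrics $g_t$ and closed 3-forms $H_t$ on $M$ solve the \emph{generalized Ricci flow} (gRF) if
\begin{equation}\label{grf}
\partial_tg_t=-2\,\Rc_{g_t}+\tfrac12H_t^2,\qquad \partial_tH_t=-dd^*_{g_t}H_t,
\end{equation}
where $H^2(X,Y)=g(X\lrcorner H,Y\lrcorner H)$. This is the one-loop renormalization group flow of a sigma model. It is also the Ricci flow of the \emph{Bismut connections} $\nabla^\pm=\nabla\pm\frac12g^{-1}H$. Our general reference is \cite{GFS}.

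The gRF has a variational structure \cite{OSW}. Put
\[
S(g,H,f)\coloneqq R_g-\tfrac1{12}|H|^2+2\Delta f-|df|^2,\qquad
\lambda(g,H)\coloneqq\min_f\int_MS(g,H,f)\,{\rm e}^{-f}dV_g,
\]
where $f$ is subject to $\int_M{\rm e}^{-f}dV_g=1$. Then $\lambda$ is the lowest eigenvalue of $-4\Delta+R_g-\frac1{12}|H|^2$, and the minimizer $f_{g,H}$ is the only admissible $f$ for which $S(g,H,f)$ is constant. Given a closed 3-form $\hH$, let $\mu(g,b)\coloneqq\lambda(g,\hH+db)$. With $H=\hH+db$ and $f=f_{g,H}$, the gradient of $\mu$ in $L^2(M,{\rm e}^{-f}dV_g)$ is
\begin{equation}\label{grad}
\nabla\mu=\left(-\Rc_g-\Hess_gf+\tfrac14H^2,\ -\tfrac12d_g^*H-\tfrac12\nabla f\lrcorner H\right),
\end{equation}
see \cite[Prop.~2.1]{RV}. Hence the gRF is the flow of $2\nabla\mu$ up to diffeomorphisms. We call $(\hg,\hH)$ a \emph{soliton} if $\nabla\mu(\hg,0)=0$. The solitons with constant minimizer are the stationary points of \eqref{grf}.

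A soliton is \emph{dynamically stable} if, for every $C^\infty$-neighbourhood $\mathcal U$ of $(\hg,0)$, there is a $C^\infty$-neighbourhood $\mathcal V$ with the following property. For $(g_0,b_0)\in\mathcal V$, the gRF starting at $(g_0,\hH+db_0)$ exists for all $t\ge0$ and converges smoothly, modulo diffeomorphisms, to a soliton $(g_\infty,\hH+db_\infty)$ with $(g_\infty,b_\infty)\in\mathcal U$. Otherwise it is \emph{unstable}. We say that it is \emph{$C^0$-stable} if $\mathcal V$ can always be taken to be a $C^0$-neighbourhood. In that case no bound is imposed on the curvature or on the torsion of the initial datum.

Building on the work of Haslhofer and M\"uller \cite{HM}, Raffero and Vezzoni \cite[Thm.~1.1]{RV} proved dynamical stability when $\hg$ is Ricci-flat, $\hH=0$ and $(\hg,0)$ is a local maximizer of $\mu$. Lee \cite{Lee1} extended this to all solitons that are local maximizers. Both results require smallness of several derivatives, and both give convergence modulo diffeomorphisms. Our first theorem strengthens them.

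\begin{theorem}\label{main1}
For a soliton $(\hg,\hH)$ the following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $(\hg,0)$ is a local maximizer of $\mu$ in the $C^\infty$-topology;
\item $(\hg,0)$ is a local maximizer of $\mu$ in the $C^0$-topology;
\item $(\hg,\hH)$ is dynamically stable;
\item $(\hg,\hH)$ is $C^0$-stable.
\end{enumerate}
If they hold, there is $\beta>0$ such that the solutions starting $C^0$-close to $(\hg,0)$ converge modulo diffeomorphisms at the rate $O(t^{-\beta})$ in every $C^l$-norm. If moreover $\hH=0$, these solutions converge without any pull-back, at the same rate, to pairs $(g_\infty,0)$ with $g_\infty$ Ricci-flat.
\end{theorem}

The harder problem is to decide when (1) holds. The basic solitons with $\hH\neq0$ are the \emph{Bismut-flat} ones, for which $\nabla^+$, or equivalently $\nabla^-$, is flat. They are linearly stable \cite{Lee2}, but they may have non-integrable infinitesimal deformations, so the criterion of \cite{Lee3} does not apply in general. Among left-invariant structures, the standard pair on a compact semisimple Lie group is stable \cite{FLS}, and on a simple group it attracts its whole torsion class \cite{CYCN}. On the other hand, unstable Bismut-flat pairs on products $K\times K$ were found in \cite{FLS}. Further solitons are the \emph{homogeneous} ones, for which the isometries preserving $\hH$ act transitively; see \cite{LW,PR} for non-flat examples.

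Our main theorem settles the problem for both classes, with no symmetry assumption on the perturbations and no integrability assumption. Let $\fg_\pm$ be the Euclidean spaces of $\nabla^\pm$-parallel vector fields on the universal cover $\widetilde M$. They are Lie algebras on which $\Gamma=\pi_1(M)$ acts, and $\hH$ restricts to a constant 3-form on each of them (Lemma \ref{parallel}). Given an orthonormal basis $\{e_a\}$ of $\fg_+$, define
\[
\cC(A)\coloneqq\sum_{a,b,c}\hH(e_a,e_b,e_c)\,\hH(Ae_a,Ae_b,Ae_c),\qquad A\in\Hom(\fg_+,\fg_-).
\]
Let $\cW\subseteq\Hom(\fg_+,\fg_-)$ be the subspace of $\Gamma$-equivariant maps.

\begin{theorem}\label{main2}
Let $(\hg,\hH)$ be a Bismut-flat or homogeneous soliton. Then it is dynamically stable if and only if the cubic form $\cC$ vanishes identically on $\cW$. For an arbitrary soliton, this condition is necessary for dynamical stability.
\end{theorem}

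Let $\fk_\pm=\fg_\pm^\Gamma$ be the Lie algebras of $\nabla^\pm$-parallel vector fields on $M$.

\begin{cor}\label{cor}\leavevmode
\begin{enumerate}[{\rm(a)}]
\item A homogeneous soliton is dynamically stable if and only if $\fk_+$ or $\fk_-$ is abelian, and it is then Bismut-flat. Every simply connected homogeneous soliton is unstable. So is every non-abelian compact Lie group with a bi-invariant metric and its Cartan $3$-form.
\item If $n\le4$, a stationary point with $\hH\ne0$ is dynamically stable if and only if the representations of $\Gamma$ on $\fg_+$ and $\fg_-$ are inequivalent. For $n=3$, the unstable ones are exactly the round $S^3$ and $\R P^3$.
\item There are a dynamically stable Bismut-flat $5$-manifold and a solution of the gRF converging to it modulo diffeomorphisms with $\lambda(\hg,\hH)-\lambda(g_t,H_t)\sim\frac1{16}t^{-2}$. Thus the rate in Theorem \ref{main1} cannot be made exponential, in any gauge.
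\end{enumerate}
\end{cor}

The arXiv version of \cite{Lee2} asserts that all compact Bismut-flat manifolds are dynamically stable. By (b), this fails already for $n=3$. Parts (a) and (b) might suggest that a stable soliton with $\hH\ne0$ is never simply connected. This is not so.

\begin{theorem}\label{main3}
There are dynamically stable solitons with $\hH\ne0$ on $S^2\times S^3$.
\end{theorem}

Several ideas below come from earlier work. The smoothing estimate follows the method of Simon \cite{Sim}; see \cite{HRW} for the $C^0$-stability of Calabi--Yau metrics under the Ricci flow. Controlling $f$ by the gradient of $\lambda$ goes back to Haslhofer \cite{Has}. Proposition \ref{frame} is the frame formula for the generalized scalar curvature, cf.~\cite{SV}, and we include a proof. On a Lie group, the deformations parametrized by $\cW$ are Sfetsos' $\lambda$-deformations \cite{Sf}. There Proposition \ref{value} corresponds to the $C$-function of \cite{SSS}, so the instability of Lie groups is implicit in the physics literature. The splitting of Killing fields in Lemma \ref{hom} appears for Lie groups in \cite{CYCN}. The solitons of Theorem \ref{main3} come from the reduction procedure of \cite{BCG,SV}, and our contribution is their stability. We do not decide whether every compact Ricci-flat metric satisfies (1).

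Section \ref{sec2} contains the computations on $\mu$. The three theorems are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

\medskip\noindent{\bf Notation.}
Tensors are smooth unless stated otherwise. Forms carry the full tensor norm, so $|H|^2={\rm tr}\,H^2$, and repeated indices are summed. For a soliton $(\hg,\hH)$ we write $\hm=\mu(\hg,0)$, $\hat f=f_{\hg,\hH}$ and $dm={\rm e}^{-\hat f}dV_{\hg}$. Norms without subscript are $L^2$-norms, and $|A|_{\rm op}$ is the pointwise operator norm.

\section{The functional $\mu$}\label{sec2}
Fix a soliton $(\hg,\hH)$. In this section we compute $\mu$ on a finite-dimensional family through $(\hg,0)$, and we study the directions transverse to it.

Let $E=TM\oplus T^*M$, with projection $\pi\colon E\to TM$. For sections $x=X+\xi$, $y=Y+\eta$, $z=Z+\zeta$, put
\[
\la x,y\ra=\tfrac12(\xi(Y)+\eta(X)),\qquad [x,y]=[X,Y]+\cL_X\eta-Y\lrcorner d\xi+\hH(X,Y,\cdot),
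\]
and $F(x,y,z)=\la[x,y],z\ra$. For every torsion-free connection $\nabla$,
\begin{equation}\label{F}
F(x,y,z)=\la\nabla_Xy,z\ra-\la\nabla_Yx,z\ra+\la\nabla_Zx,y\ra+\tfrac12\hH(X,Y,Z).
\end{equation}
In particular, $F$ is totally skew on sections whose mutual pairings are constant. A pair $(g,b)$ determines the orthogonal subbundles $V_\pm=\{X+(b\pm g)(X,\cdot)\}$, on which the pairing is $\pm g(\pi\cdot,\pi\cdot)$.

\begin{prop}\label{frame}
Let $\{u_a\}$ and $\{v_a\}$ be local orthonormal frames of $V_+$ and $V_-$. Let $\delta_a$ be the divergence of $\pi u_a$ with respect to ${\rm e}^{-f}dV_g$. Then
\[
S(g,\hH+db,f)=\tfrac16\sum F(u_a,u_b,u_c)^2-\tfrac12\sum F(u_a,u_b,v_c)^2-\sum\left(2(\pi u_a)\delta_a+\delta_a^2\right).
\]
\end{prop}
\begin{proof}
The map $X+\xi\mapsto X+\xi-X\lrcorner b$ preserves $\pi$ and the pairing, and it replaces $\hH$ by $H=\hH+db$ in the bracket. So we may assume $b=0$. Let $e_a=\pi u_a$ and $\omega_{abc}=g(\nabla_{e_a}e_b,e_c)$, where $\nabla$ is the Levi-Civita connection. As $F$ is tensorial in its last entry, we may assume $\pi v_c=e_c$. By \eqref{F},
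\[
F(u_a,u_b,u_c)=\omega_{abc}+\omega_{bca}+\omega_{cab}+\tfrac12H_{abc},\qquad F(u_a,u_b,v_c)=\omega_{cab}+\tfrac12H_{abc}.
\]
Hence the first two terms in the statement add up to $\omega_{abc}\omega_{bca}-\frac1{12}|H|^2$. Next, sum the identity $\Rc(X,X)=\dv(\nabla_XX)-X(\dv X)-{\rm tr}(\nabla X\circ\nabla X)$ over $X=e_a$, and use $\nabla_{e_a}e_a=-(\dv e_b)e_b$. This gives
\[
R_g=\omega_{abc}\omega_{bca}-\sum\left(2e_a(\dv e_a)+(\dv e_a)^2\right).
\]
Replacing $\dv e_a$ by $\delta_a=\dv e_a-e_af$ adds $2\Delta f-|df|^2$ to the right-hand side.
\end{proof}

Write $X^\pm=X\pm\hg(X,\cdot)$. For $x=X+\xi=P^++Q^-$, formula \eqref{F} gives
\begin{equation}\label{gauge}
F(x,Y^+,Z^-)=\hg(\nabla^+_ZP,Y)+\hg(\nabla^-_YQ,Z)=\tfrac12(\cD x)(Y,Z),
\end{equation}
where $\cD x\coloneqq\cL_X\hg+X\lrcorner\hH-d\xi$.

We parametrize the pairs $(g,b)$ by the endomorphisms $A$ of $TM$ with $|A|_{\rm op}<1$, setting
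\begin{equation}\label{cayley}
g_A+b_A=\hg\left((1-A)(1+A)^{-1}\,\cdot\,,\,\cdot\,\right).
\end{equation}
Then $V_+=\{X^++(AX)^-\}$ and $V_-=\{(A^*Y)^++Y^-\}$. Put $K=(1-A^*A)^{-1/2}$ and $\bar K=(1-AA^*)^{-1/2}$. Any two $\hg$-orthonormal frames $\{e_a\}$ and $\{\bar e_a\}$ give orthonormal frames
\begin{equation}\label{uv}
u_a=(Ke_a)^++(AKe_a)^-,\qquad v_a=(A^*\bar K\bar e_a)^++(\bar K\bar e_a)^-.
\end{equation}
Let $H_A=\hH+db_A$, and define $f_A$ by ${\rm e}^{-f_A}dV_{g_A}=dm$. By the definition of $\lambda$,
\begin{equation}\label{barrier}
\mu(g_A,b_A)\le\cE(A)\coloneqq\int_MS(g_A,H_A,f_A)\,dm,
\end{equation}
with equality when the integrand is constant.

\begin{lemma}\label{parallel}
The spaces $\fg_\pm$ are commuting Lie algebras of vector fields preserving $\hg$, $\hH$ and $m$. The $3$-form $\hH$ is constant on each of them, and $\hg([X,Y],Z)=\mp\hH(X,Y,Z)$ for $X,Y,Z\in\fg_\pm$. Every element $x$ of
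\[
\fd\coloneqq\{P^++Q^-\mid P\in\fg_+,\ Q\in\fg_-\}
\]
satisfies $[x,\cdot\,]=\cL_{\pi x}$. In particular, $[\fd,\fd]\subseteq\fd$.
\end{lemma}
\begin{proof}
If $X\in\fg_\pm$, then $\hg(\nabla_YX,Z)=\pm\frac12\hH(X,Y,Z)$. So $X$ is Killing and $dX^\flat=\pm X\lrcorner\hH$. This gives $\cL_X\hH=0$ and $[X^\pm,\cdot\,]=\cL_X$. Thus $X$ preserves both Bismut connections, and $\fg_\pm$ are Lie algebras. The identities $[X,Y]=\nabla^-_XY-\nabla^+_YX$ and $[X,Y]=\nabla^\pm_XY-\nabla^\pm_YX\mp\hH(X,Y,\cdot)^\sharp$ give the claims on the brackets, and hence the constancy of $\hH$.

Finally, applying $\cL_X$ to the equation $\Hess\hat f=\frac14\hH^2-\Rc$ shows that $\Hess(X\hat f)=0$. As $X\hat f$ is bounded on the complete manifold $\widetilde M$, it is constant. It vanishes at the critical points of $\hat f$, so $X\hat f=0$.
\end{proof}

We regard $A\in\Hom(\fg_+,\fg_-)$ as an endomorphism of $T\widetilde M$ that vanishes on the vectors orthogonal to $\fg_+$. It descends to $M$ when $A\in\cW$. Assume $|A|_{\rm op}<1$. Choose local orthonormal frames $\{e_a\}$ and $\{\bar e_a\}$ that begin with bases of $\fg_+$ and $\fg_-$ and diagonalize $A$. Thus $A$ sends each $e_a$ to $\tanh(s_a)\bar e_a$, with constants $s_a$ that vanish for $a>{\rm rank}\,A$. Put $y_a=\sinh^2s_a$. Let $\kappa_{abc}=-\hH(e_a,e_b,e_c)$ if the three fields belong to $\fg_+$, and $\kappa_{abc}=0$ otherwise. Define $\bar\kappa_{abc}$ in the same way from $\{\bar e_a\}$ and $\fg_-$.

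\begin{prop}\label{value}
For such $A$, the function $S(g_A,H_A,f_A)$ on $\widetilde M$ is the constant
\begin{equation}\label{V}
V(A)=\hm-\tfrac23\,\cC\!\left(A(1-A^*A)^{-1}\right)-\sum_{a,b,c}\left(\kappa_{abc}^2+\bar\kappa_{abc}^2\right)\left(\tfrac12y_ay_b+\tfrac13y_ay_by_c\right).
\end{equation}
In particular, $\mu(g_A,b_A)=\cE(A)=V(A)$ if $A\in\cW$.
\end{prop}
\begin{proof}
In this proof only the sums that are displayed are taken. Write ${\rm c}_a=\cosh s_a$ and ${\rm s}_a=\sinh s_a$. The frames \eqref{uv} are $u_a={\rm c}_ae_a^++{\rm s}_a\bar e_a^-$ and $v_a={\rm s}_ae_a^++{\rm c}_a\bar e_a^-$. Some of these sections form an orthonormal basis of $\fd$. The others, denoted by $u_i$ and $v_j$, are orthogonal to $\fd$ and do not depend on $s$. We examine how the terms of Proposition \ref{frame} depend on $s$.

The divergence terms are independent of $s$, since $\delta_a=0$ for $u_a\in\fd$. So are the components of $F$ with no entry in $\fd$. Those with exactly two entries in $\fd$ vanish, because $[\fd,\fd]\subseteq\fd$. Among those with one entry in $\fd$, the components $F(u_a,u_i,v_j)$ vanish by \eqref{gauge}, and the rest contribute
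\[
\tfrac12\sum_{i,j}\Big(\sum_{u_a\in\fd}F(u_a,u_i,u_j)^2-\sum_{v_a\in\fd}F(v_a,u_i,u_j)^2\Big).
\]
The expression in brackets is the square of the linear form $F(\cdot,u_i,u_j)$ with respect to the indefinite pairing of $\fd$. It does not depend on the orthonormal basis, hence not on $s$.

The components with three entries in $\fd$ are
\begin{align*}
F(u_a,u_b,u_c)&={\rm c}_a{\rm c}_b{\rm c}_c\,\kappa_{abc}+{\rm s}_a{\rm s}_b{\rm s}_c\,\bar\kappa_{abc},\\
F(u_a,u_b,v_c)&={\rm c}_a{\rm c}_b{\rm s}_c\,\kappa_{abc}+{\rm s}_a{\rm s}_b{\rm c}_c\,\bar\kappa_{abc},
\end{align*}
and the right-hand sides vanish for all other triples. Let $\sigma_k$ be the elementary symmetric functions of $y_a,y_b,y_c$. After symmetrizing in $a,b,c$, these components contribute
\[
\tfrac16\sum_{a,b,c}\Big(\kappa_{abc}^2(1-\sigma_2-2\sigma_3)-\bar\kappa_{abc}^2(\sigma_2+2\sigma_3)-4\kappa_{abc}\bar\kappa_{abc}\,{\rm c}_a{\rm s}_a{\rm c}_b{\rm s}_b{\rm c}_c{\rm s}_c\Big).
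\]
Now $A(1-A^*A)^{-1}e_a={\rm c}_a{\rm s}_a\bar e_a$, and $S=\hm$ for $s=0$. This proves \eqref{V}.
\end{proof}

Note that the last sum in \eqref{V} is non-negative. This is why the cubic term alone decides stability.

For the rest of this section, let $(\hg,\hH)$ be Bismut-flat, and let $\{e_a\}$ and $\{\bar e_a\}$ be orthonormal bases of $\fg_\pm$. Endomorphisms of $TM$ are then the same as $\Gamma$-equivariant functions $A\colon\widetilde M\to\Hom(\fg_+,\fg_-)$, with entries $A_{ca}=\hg(Ae_a,\bar e_c)$. The differential of such a function is $(\bn_XA)Y=\nabla^-_X(AY)-A\nabla^+_XY$, and $\cW=\ker\bn$. We set
\[
\dv_+A=e_a(A_{ca})\,\bar e_c,\qquad \dv_-A=\bar e_c(A_{ca})\,e_a,
\]
and we denote by $DA$ the collection of the derivatives $e_a(A)$ and $\bar e_a(A)$. Part (ii) below agrees with the second variation formula of \cite{Lee2}.

\begin{prop}\label{variations}
We have $\cE(A)=\int_M\Lambda(A,DA)\,dm$, where $\Lambda$ is a smooth $\Gamma$-invariant function that does not depend on the point. Moreover:
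\begin{enumerate}[{\rm(i)}]
\item if $A\in\cW$, then $d\cE_A(\gamma)=\int_M\la{\rm grad}\,V(A),\gamma\ra\,dm$, and the Euclidean gradient ${\rm grad}\,V(A)$ belongs to $\cW$;
\item $\frac12d^2\cE_0(A,A)=-\|\bn A\|^2+\|\dv_+A\|^2+\|\dv_-A\|^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Over $\widetilde M$ we have $E=\widetilde M\times\fd$. Let $D$ be the trivial connection, and let $F_0=\kappa\oplus\bar\kappa$ be the tensorial extension of $F|_\fd$. For sections with constant pairings, \eqref{F} gives
\begin{equation}\label{F0}
F(x,y,z)=F_0(x,y,z)+\la D_{\pi x}y,z\ra+\la D_{\pi y}z,x\ra+\la D_{\pi z}x,y\ra.
\end{equation}
Use the frames \eqref{uv}. The vector field $\delta_a\,\pi u_a$ does not depend on the basis of $\fg_+$, so it descends to $M$. Integrating its divergence, we obtain $\cE=\int_M\Lambda\,dm$ with
\[
\Lambda=\tfrac16\sum F(u_a,u_b,u_c)^2-\tfrac12\sum F(u_a,u_b,v_c)^2+\sum\delta_a^2.
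\]
The fields $e_a$ and $\bar e_a$ are divergence-free. So by \eqref{F0}, $\Lambda$ is built only from $A$, $DA$, $F_0$ and the inner products of $\fg_\pm$. This proves the first claim.

(i) We have $\Lambda(A,0)=V(A)$. As $V$ is $\Gamma$-invariant, its gradient at a point of $\cW$ lies in $\cW$. The linearization of $\Lambda$ at $(A,0)$ is $\la{\rm grad}\,V(A),\gamma\ra+\ell_a(e_a\gamma)+\bar\ell_a(\bar e_a\gamma)$, with constant linear forms $\ell_a$ and $\bar\ell_a$. The last two terms are the divergence of the $\Gamma$-invariant field $\ell_a(\gamma)e_a+\bar\ell_a(\gamma)\bar e_a$, so they integrate to zero.

(ii) Let $B=A^*A$. Then $u_a=e_a^++A_{da}\bar e_d^-+\frac12B_{da}e_d^+$ up to third-order terms, and $v_d=\bar e_d^-+A_{dc}e_c^+$ up to second-order terms. By \eqref{F0},
\begin{align*}
F(u_a,u_b,u_c)&=\kappa_{abc}+\sum_{{\rm cyc}(a,b,c)}\left(\tfrac12B_{da}\kappa_{dbc}-e_a(A_{db})A_{dc}+\tfrac12e_a(B_{bc})\right)+O(3),\\
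F(u_a,u_b,v_d)&=\kappa_{abc}A_{dc}-e_a(A_{db})+e_b(A_{da})+O(2),
\end{align*}
and $\delta_a=\bar e_c(A_{ca})+O(2)$. For fixed $d$, put $\alpha_a=A_{da}$ and $w_{ab}=\kappa_{abc}\alpha_c$. The quadratic part of $\Lambda$ is $|\dv_-A|^2$ plus the sum over $d$ of
\begin{multline*}
\tfrac12|w|^2-w_{ab}\,e_a\alpha_b-\tfrac12\sum_{a,b}(w_{ab}-e_a\alpha_b+e_b\alpha_a)^2\\
=-(e_a\alpha_b)(e_a\alpha_b)+(e_a\alpha_b)(e_b\alpha_a)+w_{ab}\,e_a\alpha_b.
\end{multline*}
Since $[e_a,e_b]=\kappa_{abc}e_c$, the last two terms equal $(e_a\alpha_a)^2+e_a(\alpha_b\,e_b\alpha_a-\alpha_a\,e_b\alpha_b)$. After summing over $d$, the final term is the divergence of a vector field on $M$, and (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec3}
We need two lemmas. The first is the known \L ojasiewicz--Simon inequality; see \cite[Lemma 3.1]{RV} for $\hH=0$ and \cite[Sect.~5]{Lee1} in general.

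\begin{lemma}\label{LS}
Let $(\hg,\hH)$ be a soliton. There are $\theta\in(0,\frac12)$ and $C>0$ such that $|\mu-\hm|^{1-\theta}\le C\|\nabla\mu\|$ on a $C^\infty$-neighbourhood of $(\hg,0)$.
\end{lemma}

The second shows that the flow turns $C^0$-smallness into $C^\infty$-smallness.

\begin{lemma}\label{smooth}
Let $(\hg,\hH)$ be a soliton. There are $\delta_0>0$ and constants $C_l$ with the following property. If $\|(g_0-\hg,b_0)\|_{C^0}\le\delta\le\delta_0$, then the gRF starting at $(g_0,\hH+db_0)$ exists on $[0,2]$. For $t\in[1,2]$, it is the pull-back by a diffeomorphism of a pair $(g,\hH+db)$ with $\|(g-\hg,b)\|_{C^l}\le C_l\,\delta^{1/2}$ for all $l$.
\end{lemma}
\begin{proof}
Here $\nabla$ and all norms refer to $\hg$. Consider the DeTurck system
\[
\partial_tg=-2\Rc_g+\tfrac12H^2+\cL_Wg,\qquad \partial_tb=-d_g^*H+W\lrcorner H+d\zeta,
\]
where $H=\hH+db$, $W^k=g^{ij}(\Gamma_{ij}^k-\hat\Gamma_{ij}^k)-\nabla^k\hat f$ and $\zeta_j=g^{kl}\nabla_kb_{lj}$. Pulling back $(g,H)$ by the flow of $-W$ gives the gRF. For $\gamma=g-\hg+b$, the system reads
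\[
\Box\gamma\coloneqq\partial_t\gamma-g^{ij}\nabla_i\nabla_j\gamma=N(x,\gamma,\nabla\gamma).
\]
The term $N$ is a polynomial of degree at most two in $\nabla\gamma$, with coefficients smooth in $(x,\gamma)$. The soliton equations say that $N(x,0,0)=0$.

As long as $|\gamma|$ is small, we have $\frac34\hg^{-1}\le g^{-1}\le\frac54\hg^{-1}$ and $|N|\le C(|\gamma|+|\nabla\gamma|+|\nabla\gamma|^2)$. Young's inequality then gives
\[
\Box|\gamma|^2\le-|\nabla\gamma|^2+C|\gamma|^2,\qquad \Box|\nabla\gamma|^2\le-|\nabla^2\gamma|^2+C(1+|\nabla\gamma|^4).
\]
By the maximum principle, if $\delta_0$ is small then $|\gamma|\le C\delta$ for as long as the solution exists in $[0,2]$.

Let $\phi=(a+|\gamma|^2)|\nabla\gamma|^2$, where $a>0$ is a small constant, and take $\delta_0$ so small that $|\gamma|\le\sqrt a/10$. The cross term in $\Box\phi$ is at most
\[
10|\gamma||\nabla\gamma|^2|\nabla^2\gamma|\le a|\nabla^2\gamma|^2+\tfrac14|\nabla\gamma|^4.
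\]
For small $a$ we get $\Box\phi\le-\frac12|\nabla\gamma|^4+C\le-\phi^2+C$. Hence $|\nabla\gamma|^2\le C/t$.

The principal part of the system is diagonal, and $N$ is now bounded for $t$ away from $0$. The interior Krylov--Safonov, $L^p$ and Schauder estimates, applied to each component, bound all derivatives of $\gamma$ there. So the solution exists on $[0,2]$, and $\|\gamma\|_{C^l}\le C_l$ on $[1,2]$. Interpolating with $|\gamma|\le C\delta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main1}$]
Clearly (4) implies (3) and (2) implies (1). By Lemma \ref{LS}, $\mu=\hm$ at every critical point near $(\hg,0)$. Since $\lambda$ is diffeomorphism invariant and non-decreasing along the gRF, (3) implies (1) and (4) implies (2). It remains to deduce (4) and the last two claims from (1). We follow the scheme of \cite{HM,RV}.

Let $B_\varepsilon$ be the $C^k$-ball of radius $\varepsilon\le\delta_0$ about $(\hg,0)$. Choose $k\ge3$ and $\varepsilon$ so that $B_\varepsilon\subseteq\mathcal U$, and so that $\mu\le\hm$ and Lemma \ref{LS} hold on $B_\varepsilon$. Let $\|(g_0-\hg,b_0)\|_{C^0}\le\delta$. After pulling back the solution $(g_t,H_t)$ by a fixed diffeomorphism, Lemma \ref{smooth} gives $H_1=\hH+db_1$ with $\|(g_1-\hg,b_1)\|_{C^k}\le C\delta^{1/2}$.

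Let $\psi_t$ be generated by $-\nabla f_{g_t,H_t}$, with $\psi_1={\rm Id}$. Put $(\tilde g_t,\tilde H_t)=\psi_t^*(g_t,H_t)$ and $\tilde f_t=f_{\tilde g_t,\tilde H_t}$. Define $\tilde b_t$ by $\tilde b_1=b_1$ and $\partial_t\tilde b_t=-d^*\tilde H_t-\nabla\tilde f_t\lrcorner\tilde H_t$. Then $\tilde H_t=\hH+d\tilde b_t$, and $x_t=(\tilde g_t,\tilde b_t)$ solves $\dot x_t=2\nabla\mu(x_t)$.

Let $[1,T)$ be the maximal interval on which $x_t$ exists and lies in $B_\varepsilon$. For $t\in[1,T)$, apply Lemma \ref{smooth} with initial time $0$ if $t\le2$, and with initial time $t-1$ otherwise. It shows that, up to diffeomorphisms, the pairs $(\tilde g_t,\tilde H_t)$ lie in a fixed $C^\infty$-bounded set on which the metrics are uniformly equivalent to $\hg$. By the Harnack and Schauder estimates, all intrinsic $C^l$-norms of $\tilde f_t$, and hence of $\nabla\mu(x_t)$, are uniformly bounded.

Fix $\eta>0$ with $\sigma\coloneqq1-(1-\theta)(1+\eta)>0$. By interpolation,
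\[
\|\dot x_t\|_{C^l(\tilde g_t)}\le C_l\|\nabla\mu(x_t)\|^{1-\eta}\qquad\text{for all } l.
\]
The function $\rho(t)=\hm-\mu(x_t)\ge0$ satisfies $\dot\rho=-2\|\nabla\mu\|^2$. If it vanishes at some time, $x_t$ is constant from then on. While $\rho>0$, Lemma \ref{LS} gives $-\frac d{dt}\rho^\sigma\ge c\|\nabla\mu\|^{1-\eta}$. Therefore
\begin{equation}\label{length}
\int_t^T\|\dot x_s\|_{C^l(\tilde g_s)}\,ds\le C_l\int_t^T\|\nabla\mu(x_s)\|^{1-\eta}ds\le C_l'\,\rho(t)^\sigma.
\end{equation}
On $B_\varepsilon$, the $C^k$-norms of $\tilde g_t$ and $\hg$ are uniformly equivalent. Moreover, $\rho(1)\to0$ as $\delta\to0$. So for small $\delta$, $x_t$ stays in $B_{\varepsilon/2}$ on $[1,T)$. Since Lemma \ref{smooth} extends the flow beyond any finite $T$, we conclude that $T=\infty$.

For $l>k$ we have $\|\dot x_t\|_{C^l(\hg)}\le C(1+\|x_t\|_{C^l(\hg)})\|\dot x_t\|_{C^l(\tilde g_t)}$, where $C$ depends on $\|x_t\|_{C^{l-1}(\hg)}$. By induction on $l$ and Gronwall's lemma, \eqref{length} also holds for the norms of $\hg$. Thus $x_t$ converges smoothly to a critical point in $B_\varepsilon$. From $\dot\rho\le-c\rho^{2-2\theta}$ we get $\rho=O(t^{-1/(1-2\theta)})$. This gives the rate $O(t^{-\beta})$ with $\beta=\sigma/(1-2\theta)$.

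Finally, assume $\hH=0$. A compact steady Ricci soliton is Ricci-flat, so $\hm=0$. We drop tildes and the index $t$ for a moment, and put $\tau=R_g+\Delta f-\frac14|H|^2$. By \eqref{grad}, $|\tau|\le\sqrt n\,|\nabla\mu|$. The equation $S(g,H,f)=\mu$ can be written as
\begin{equation}\label{potential}
\Delta{\rm e}^{-f}=\left(\tfrac16|H|^2-\mu+\tau\right){\rm e}^{-f}.
\end{equation}
The right-hand side has integral zero, and $\frac16|H|^2-\mu\ge0$. Hence $\|\Delta{\rm e}^{-f}\|_{L^1}\le2\sqrt n\,\|\nabla\mu\|$. Interpolation and elliptic estimates give $\|\nabla\tilde f_t\|_{C^l}\le C_l\|\nabla\mu(x_t)\|^{1-\eta}$. By \eqref{length},
\[
\int_t^\infty\|\nabla\tilde f_s\|_{C^l}\,ds=O(t^{-\beta})\qquad\text{for all } l.
\]
The diffeomorphisms $\psi_t^{-1}$ are generated by $\nabla\tilde f_t$, so they converge smoothly to a diffeomorphism at this rate. Consequently $(g_t,H_t)=(\psi_t^{-1})^*(\tilde g_t,\tilde H_t)$ converges at the same rate. In the limit $\mu=\tau=0$, so \eqref{potential} gives $H_\infty=0$ and $f$ constant. Then $g_\infty$ is Ricci-flat by \eqref{grad}.
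\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec4}
We begin with three lemmas. The first is a version of the slice theorem of \cite{RT,Lee3}, adapted to the coordinate $A$.

\begin{lemma}\label{slice}
Let $(\hg,\hH)$ be a soliton and $\varepsilon>0$. If $(g,b)$ is close enough to $(\hg,0)$ in $C^5$, then there is $A$ with $\|A\|_{C^{2,\alpha}}<\varepsilon$, $\mu(g_A,b_A)=\mu(g,b)$ and
\begin{equation}\label{slicecond}
\int_MF\left(x,e_a^+,(Ae_a)^-\right)dm=0\qquad\text{for all sections $x$ of $E$}.
\end{equation}
In the Bismut-flat case, \eqref{slicecond} means that $\dv_\pm A=0$.
\end{lemma}
\begin{proof}
By \eqref{gauge}, condition \eqref{slicecond} says that $\hg(A\cdot,\cdot)\in\ker\cD^*$, with adjoints taken in $L^2(dm)$. The last claim follows from \eqref{gauge} by integrating by parts.

The sequence $C^\infty(M)\xrightarrow{d}C^\infty(M,E)\xrightarrow{\cD}C^\infty(M,\otimes^2T^*M)$ is a complex, and its symbol sequence is exact in the middle. So $\cD^*\cD+dd^*$ is elliptic. If $G$ is its Green operator, then $\Pi=\cD G\cD^*$ is a bounded projection of $C^{2,\alpha}$ onto $\cD(C^{3,\alpha})$, with kernel $\ker\cD^*$.

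For small $x=X+\xi\in C^{3,\alpha}$, let $\varphi_s=\exp^{\hg}(sX)$ and $B_X=\int_0^1\hH(\partial_s\varphi_s,d\varphi_s\cdot,d\varphi_s\cdot)\,ds$. Then $dB_X=\varphi_1^*\hH-\hH$. Define $A=A(x,g,b)$ by
\[
(g_A,b_A)=(\varphi_1^*g,\ \varphi_1^*b+B_X-d\xi).
\]
We have $H_A=\varphi_1^*(\hH+db)$, so $\mu(g_A,b_A)=\mu(g,b)$. The map $(x,(g,b))\mapsto\Pi\,\hg(A\cdot,\cdot)$ is of class $C^1$ from a neighbourhood of $(0,(\hg,0))$ in $C^{3,\alpha}\times C^5$ to $\cD(C^{3,\alpha})$. Its derivative in $x$ at that point is $-\frac12\cD$, which is onto. The implicit function theorem gives a small $x$ at which the map vanishes.
\end{proof}

The next lemma reduces the Bismut-flat case to the function $V$.

\begin{lemma}\label{reduction}
Let $(\hg,\hH)$ be Bismut-flat. Assume that $\dv_\pm A=0$ and that $\varepsilon=\|A\|_{C^1}$ is small. If $A_0$ is the $L^2$-projection of $A$ onto $\cW$, then
\[
\cE(A)\le V(A_0)-(1-C\varepsilon)\|\bn A\|^2.
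\]
\end{lemma}
\begin{proof}
Let $\gamma=A-A_0$. Then $\bn\gamma=\bn A$, $\dv_\pm\gamma=0$ and $\|A_0\|_{C^1}\le C\varepsilon$. Since $\gamma$ is orthogonal to $\cW=\ker\bn$, we have $\|\gamma\|_{W^{1,2}}\le C\|\bn\gamma\|$. For the same reason, $d\cE_{A_0}(\gamma)=0$ by Proposition \ref{variations}(i). Taylor's formula gives
\[
\cE(A)=V(A_0)+\int_0^1(1-s)\,d^2\cE_{A_0+s\gamma}(\gamma,\gamma)\,ds.
\]
As $\Lambda$ is a smooth function of $(A,DA)$, replacing $d^2\cE_{A_0+s\gamma}$ by $d^2\cE_0$ changes the integral by at most $C\varepsilon\|\gamma\|^2_{W^{1,2}}$. We conclude by Proposition \ref{variations}(ii).
\end{proof}

\begin{lemma}\label{hom}
Let $(\hg,\hH)$ be a homogeneous soliton with $\fk_-$ abelian. Then $\fk_+$ spans every tangent space. The same holds with the signs interchanged.
\end{lemma}
\begin{proof}
By homogeneity $\hat f$ is constant, so $\Rc=\frac14\hH^2$ and $d^*\hH=0$. Let $G$ be the identity component of the compact group of isometries preserving $\hH$. Let $\mathfrak a$ be its Lie algebra of Killing fields and $\fs=[\mathfrak a,\mathfrak a]$, so that $\fs=[\fs,\fs]$.

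For $Y,Z\in\mathfrak a$, we have $[Y,Z]\lrcorner\hH=d(Y\lrcorner Z\lrcorner\hH)$. Hence for each $X\in\fs$ there is a coclosed 1-form $\xi$ with $d\xi=X\lrcorner\hH$. Write $X+\xi=P^++Q^-$. The fields $P$ and $Q$ are divergence-free, and \eqref{gauge} gives $\hg(\nabla^-_YQ,Z)=-\hg(\nabla^+_ZP,Y)$. Therefore
\begin{align*}
-\|\nabla^+P\|^2&=\int_M\big(\nabla_iQ_j+\tfrac12Q_k\hH_{kij}\big)\big(\nabla_jP_i+\tfrac12P_l\hH_{lij}\big)\,dm\\
&=\int_M\big(\dv P\,\dv Q-\Rc(P,Q)+\tfrac14\hH^2(P,Q)\big)\,dm=0.
\end{align*}
Here the terms linear in $\hH$ cancel after an integration by parts, because $d^*\hH=0$. Thus $P\in\fk_+$ and $Q\in\fk_-$, and so $\fs\subseteq\fk_++\fk_-$. As $\fk_-$ is abelian and commutes with $\fk_+$, we get $\fs=[\fs,\fs]\subseteq\fk_+$.

Now let $\vartheta_o\in T_o^*M$ annihilate $\fs$. The linear form $\ell(X)=\vartheta_o(X_o)$ on $\mathfrak a$ is ${\rm Ad}(G)$-invariant, so it vanishes on every isotropy algebra. Hence $\vartheta(X)=\ell(X)$ defines a $G$-invariant 1-form extending $\vartheta_o$. It is closed since $\ell|_\fs=0$, and it is coclosed since $d^*\vartheta$ is constant. By Bochner's formula and $\Rc=\frac14\hH^2$, we have $\nabla\vartheta=0$ and $\vartheta^\sharp\lrcorner\hH=0$. So $\vartheta^\sharp\in\fk_+$, and $\fk_+$ spans $T_oM$.
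\end{proof}

\begin{proof}[Proof of Theorem $\ref{main2}$]
Suppose that $\cC(A)\ne0$ for some $A\in\cW$. By Proposition \ref{value},
\[
\mu(g_{sA},b_{sA})=\hm-\tfrac23\,\cC(A)s^3+O(s^4).
\]
So $(\hg,0)$ is not a local maximizer, and the soliton is unstable by Theorem \ref{main1}.

Suppose now that $\cC|_\cW=0$ and that the soliton is Bismut-flat. If $A_0\in\cW$ and $|A_0|_{\rm op}<1$, then $A_0(1-A_0^*A_0)^{-1}\in\cW$, because $\Gamma$ acts orthogonally. So $V(A_0)\le\hm$ by \eqref{V}. Given $(g,b)$ close to $(\hg,0)$, choose $A$ as in Lemma \ref{slice}. By \eqref{barrier} and Lemma \ref{reduction},
\[
\mu(g,b)\le\cE(A)\le V(A_0)\le\hm.
\]
Stability follows from Theorem \ref{main1}.

Finally, we claim that $\cC|_\cW=0$ forces $\fk_+$ or $\fk_-$ to be abelian. Otherwise, by Lemma \ref{parallel}, there are orthonormal triples $e_i\in\fk_+$ and $\bar e_i\in\fk_-$ on which $\hH$ does not vanish. Let $A$ send $e_i$ to $\bar e_i$ and vanish on the orthogonal complement. Then $A\in\cW$ and
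\[
\cC(A)=6\,\hH(e_1,e_2,e_3)\,\hH(\bar e_1,\bar e_2,\bar e_3)\ne0.
\]
This proves the claim. By Lemma \ref{hom}, a homogeneous soliton with $\cC|_\cW=0$ is therefore Bismut-flat, and the previous case applies.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
(a) We have just seen that stability forces $\fk_+$ or $\fk_-$ to be abelian. Conversely, assume for instance that $\fk_-$ is abelian. By Lemma \ref{hom}, the soliton is Bismut-flat and $\Gamma$ acts trivially on $\fg_+$. So every $A\in\cW$ takes values in $\fk_-$, and $\cC(A)=0$.

If such a soliton were simply connected, then $\fg_-=\fk_-$ would be abelian. Then $\hH=0$ and $\hg$ would be flat, which is impossible on a compact simply connected manifold. On a Lie group with its Cartan form, $\fk_\pm$ are the algebras of right- and left-invariant fields, so neither is abelian.

(b) If $n=3$, the harmonic form $\hH$ is a constant multiple of the volume form, and $\widetilde M$ is a round sphere. If $n=4$, the harmonic 1-form $*\hH$ is parallel because $\Rc\ge0$. Then $\widetilde M=S^3\times\R$, with $\hH$ pulled back from the round $S^3$. In both cases the soliton is Bismut-flat and $\fg_\pm=\mathfrak{su}(2)_\pm\oplus\R^{n-3}$. These splittings are $\Gamma$-invariant, and $\Gamma$ acts in the same way on the two copies of $\R^{n-3}$. Moreover, $\cC(A)$ is a non-zero multiple of the determinant of the block $\mathfrak{su}(2)_+\to\mathfrak{su}(2)_-$ of $A$. So $\cC|_\cW\neq0$ exactly when $\mathfrak{su}(2)_\pm$, or equivalently $\fg_\pm$, are equivalent representations.

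Let $n=3$. An element of $\Gamma\subset{\rm SO}(4)$ with rotation angles $\theta_1,\theta_2$ acts on the two algebras as rotations by $\theta_1\pm\theta_2$. The two traces agree only if $\sin\theta_1\sin\theta_2=0$. As $\Gamma$ acts freely, the element is then $\pm{\rm Id}$. Thus the representations are equivalent precisely when $\Gamma\subseteq\{\pm{\rm Id}\}$.

(c) We first restrict the flow to $\cW$ on any Bismut-flat manifold. Differentiate \eqref{cayley} and evaluate on the $g_A$-orthonormal frames $\pi u_a$ and $\pi v_c$. This gives
\[
|\dot g_A+\dot b_A|^2_{g_A}=4|\bar K\dot AK|^2.
\]
At $A\in\cW$ equality holds in \eqref{barrier}, so $d\mu=d\cE$ there and $f_A$ is the minimizer. By Proposition \ref{variations}(i), $\nabla\mu=\frac14(1-AA^*)\,{\rm grad}\,V(A)\,(1-A^*A)\in\cW$. Hence the flow lines in $\cW$ of twice the gradient of $V$, for the metric $4|\bar K\dot AK|^2$, are solutions of the gRF up to diffeomorphisms.

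Let $M=(S^3\times T^2)/\mathbb Z_4$, where $S^3$ is the group of unit quaternions and the generator acts by $(x,y)\mapsto(ix,-y)$. Take $\hH=\pm2\,dV_{S^3}$, with the sign for which $\mathfrak{su}(2)_+$ consists of right-invariant fields. The generator acts on $\fg_+$ with $(+1)$-eigenspace $\R i$ and $(-1)$-eigenspace ${\rm span}(j,k)\oplus\R^2$. On $\fg_-$ these eigenspaces are $\mathfrak{su}(2)_-$ and $\R^2$. So the $\mathfrak{su}(2)_-$-component of any $A\in\cW$ has rank at most one. Hence $\cC|_\cW=0$ and $M$ is stable.

Let $J\in\cW$ map ${\rm span}(j,k)$ isometrically onto $\R^2$ and vanish on its orthogonal complement. Consider the pairs of orthogonal automorphisms of $\fg_+$ and $\fg_-$ that fix $J$. They include ${\rm SO}(3)$ acting on $\mathfrak{su}(2)_-$, ${\rm O}(2)$ acting on $\R^2\subset\fg_+$, and ${\rm O}(2)$ acting diagonally on ${\rm span}(j,k)$ and $\R^2\subset\fg_-$ (and by the determinant on $\R i$). Their common fixed set in $\Hom(\fg_+,\fg_-)$ is $\R J$. They preserve $V$ and the metric, so this line is invariant under the flow.

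For $A=\tanh(s)J$, the metric is $8\,ds^2$ and $V=\hm-4y^2$, where $y=\sinh^2s$. The flow is $\dot s=-4\sinh^3s\cosh s$, that is, $\dot y=-8y^2(1+y)$. If $s(0)\ne0$, then $y\sim\frac1{8t}$ and $\hm-\mu\sim\frac1{16}t^{-2}$. Since $\lambda$ is diffeomorphism invariant and locally Lipschitz in $C^2$, no choice of gauge makes the convergence exponential.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec5}
The solitons are circle quotients of an unstable Bismut-flat manifold. We choose the circle almost dense in a maximal torus, so that no destabilizing direction descends.

Fix positive numbers $\omega_1,\dots,\omega_4$ that are linearly independent over $\mathbb Q$. For a large integer $\nu$, let $a_i$ be the least prime exceeding $\nu\omega_i$. The $a_i$ are distinct odd primes, and $a_i/\nu\to\omega_i$ as $\nu\to\infty$. Let
\[
N=S^3(1)\times S^3(r)\subset\mathbb C^2\times\mathbb C^2,\qquad r^2=\frac{a_1a_2}{a_3a_4},
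\]
with the standard action of $T^4$. Give each factor the Bismut-flat structure for which the Hopf field with weights $(1,\pm1)$ is $\nabla^\pm$-parallel. Then ${\rm Lie}(T^4)=\mathfrak t_+\oplus\mathfrak t_-$, where $\mathfrak t_\pm$ is maximal abelian in $\fg_\pm$. In this section $\fg_\pm$, $\cW$, $V$, $\bn$ and $\dv_\pm$ refer to $N$. We write $\lambda_N>0$ for the value of $\lambda$ on $N$.

The field $Z$ with weights $(a_1,a_2,a_3,-a_4)$ generates a free circle action. The quotient $M=N/S^1$ is simply connected and has $H_2(M,\mathbb Z)=\mathbb Z$. It is spin, because the sum of the weights is even. By Smale's classification of simply connected spin 5-manifolds \cite{Sm}, $M$ is diffeomorphic to $S^2\times S^3$.

The components $Z_\pm\in\mathfrak t_\pm$ of $Z$ satisfy $|Z_+|^2-|Z_-|^2=a_1a_2-r^2a_3a_4=0$. So $Z$ is a multiple of $p+q$, with unit fields $p\in\mathfrak t_+$ and $q\in\mathfrak t_-$. The section $z=p^++q^-$ satisfies $\la z,z\ra=0$ and $[z,\cdot\,]=\cL_{p+q}$.

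In this situation the reduction theorem of \cite[Sect.~3]{BCG} states that $(z^\perp/\R z)/S^1$ is an exact Courant algebroid over $M$. Its pairing, bracket and projection to $TM$ are induced by those of the $S^1$-invariant sections of $z^\perp$. Now $z^\perp/\R z$ is the orthogonal sum of the positive definite bundle $\{X^+\mid X\perp p\}$ and the negative definite bundle $\{Y^-\mid Y\perp q\}$. Such a splitting determines a pair $(\hg,\hH)$ on $M$, together with an isomorphism of the algebroid with the bundle $E$ of Section \ref{sec2} that takes the two summands to $V_\pm(\hg,0)$ \cite[Ch.~2]{GFS}.

Let $m$ be the push-forward to $M$ of the normalized volume of $N$, and define $\cE_M$ by \eqref{barrier} with this measure. Endomorphisms of $TM$ correspond to maps $V_+(\hg,0)\to V_-(\hg,0)$. Hence they correspond to the $S^1$-invariant endomorphisms $A$ of $TN$ with $Ap=0$ and $A^*q=0$.

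\begin{lemma}\label{descent}
For such $A$ with $|A|_{\rm op}<1$,
\[
\cE_M(A)=\cE_N(A)+\|\bar K(\cL_pA)K\|^2.
\]
Moreover, $(\hg,\hH)$ is a soliton with $\hm=\lambda_N$, $\hH\neq0$ and ${\rm e}^{-\hat f}dV_{\hg}=dm$.
\end{lemma}
\begin{proof}
Choose $S^1$-invariant local orthonormal frames $\{e_i\}$ of $p^\perp$ and $\{\bar e_i\}$ of $q^\perp$, and define $u_i$ and $v_i$ by \eqref{uv}. Apply Proposition \ref{frame} on $M$ with the frames $\{u_i\}$, $\{v_i\}$, and on $N$ with the frames $\{u_i,p^+\}$, $\{v_i,q^-\}$. The divergence terms agree by the choice of $m$, since $\dv p=0$. So the integrands $S_N$ and $S_M$ of $\cE_N$ and $\cE_M$ satisfy
\begin{multline*}
S_N-S_M=\tfrac12\sum\left(F(p^+,u_i,u_j)^2-F(q^-,u_i,u_j)^2\right)\\
-\sum F(p^+,u_i,q^-)^2-\sum F(p^+,u_i,v_j)^2.
\end{multline*}
The first sum vanishes because $[z,u_i]=0$, and the second because $[p,q]=0$. In the third, $F(p^+,u_i,v_j)=\la\cL_pu_i,v_j\ra=-g_N((\cL_pA)Ke_i,\bar K\bar e_j)$. This proves the formula.

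At $A=0$ we get $S_M=\lambda_N$. So $m$ is the measure given by the minimizer, and equality holds in \eqref{barrier}. Therefore $d\mu=d\cE_M=d\cE_N=0$ at $A=0$. Finally, $\hH\neq0$ because $\hm>0$.
\end{proof}

\begin{lemma}\label{gap}
If $\nu$ is large, there is $c>0$ such that $\|\cL_pA\|\le(1-c)\|\bn A\|$ for every $S^1$-invariant endomorphism $A$ of $TN$. Moreover, every $S^1$-invariant element of $\cW$ is $T^4$-invariant.
\end{lemma}
\begin{proof}
The radius $r$ has a positive limit as $\nu\to\infty$, and the constants below do not depend on $\nu$. Write $A=A'+A''$, where $A'$ is the average of $A$ over $T^4$. Then $\cL_pA'=0$ and $\|\bn A''\|\le\|\bn A\|$.

The $T^4$-weights $w\in\mathbb Z^4$ occurring in $A''$ are non-zero and orthogonal to $(a_1,a_2,a_3,-a_4)$. By the rational independence of the $\omega_i$, the least length $L_\nu$ of such a weight tends to infinity. For a generator $X$ of $T^4$, the operator $\cL_X-\bn_X$ has order zero. Hence $L_\nu\|A''\|\le C(\|\bn A''\|+\|A''\|)$, and for large $\nu$
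\begin{equation}\label{poincare}
\|A''\|\le CL_\nu^{-1}\|\bn A''\|.
\end{equation}
This proves the second claim.

Let $Y=\frac12(p-q)$. By $S^1$-invariance, $\cL_pA=\cL_YA''$. The ratios $a_i/a_j$ are bounded, so $|p+q|$ has a positive lower bound on $N$ that is independent of $\nu$. Since $|Y|^2=1-\frac14|p+q|^2$, we have $|Y|\le1-2c$ for some $c>0$. Thus $\|\cL_pA\|\le(1-2c)\|\bn A''\|+C\|A''\|$, and \eqref{poincare} gives the first claim.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main3}$]
Fix a large $\nu$ and a small $\varepsilon>0$. Given $(g,b)$ close to $(\hg,0)$ on $M$, let $A$ be as in Lemma \ref{slice}, regarded as an endomorphism of $TN$.

Condition \eqref{slicecond} then holds on $N$ for all invariant sections $x=P^++Q^-$ with $P\perp p$ and $Q\perp q$. By \eqref{gauge}, $\dv_-A$ is $L^2$-orthogonal to all such $P$, and $\dv_+A$ to all such $Q$. But $\dv_\pm A$ are invariant, with $\dv_-A\perp p$ because $Ap=0$, and $\dv_+A\perp q$ because $A^*q=0$. Hence $\dv_\pm A=0$.

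The projection $A_0\in\cW$ of $A$ is $S^1$-invariant, so it is $T^4$-invariant by Lemma \ref{gap}. Its image therefore lies in the centralizer of $\mathfrak t_-$ in $\fg_-$, which is the abelian algebra $\mathfrak t_-$. The cubic term in \eqref{V} then vanishes, and $V(A_0)\le\lambda_N$. By \eqref{barrier} and Lemmas \ref{descent}, \ref{reduction} and \ref{gap},
\[
\mu(g,b)\le\cE_M(A)\le\lambda_N-\left((1-C\varepsilon)-(1+C\varepsilon)(1-c)^2\right)\|\bn A\|^2\le\hm,
\]
provided $\varepsilon$ is small. So $(\hg,0)$ is a local maximizer of $\mu$, and Theorem \ref{main1} applies.
\end{proof}

\end{document}
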